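\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\title{Sheafiness of Non-Analytic Huber Rings via Weak Proregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\sub}{\subseteq}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\wh}{\widehat}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\x}{\mathfrak{x}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\La}{\Lambda}
\newcommand{\LLa}{\mathrm{L}\Lambda}
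\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\HH}{\opn{H}}
\newcommand{\Bl}{\opn{Bl}}
\newcommand{\Spec}{\opn{Spec}}
\newcommand{\Spa}{\opn{Spa}}
\newcommand{\Tor}{\opn{Tor}}
\newcommand{\an}{\mathrm{an}}

\begin{document}

\begin{abstract}
Buzzard--Verberkmoes and Mihara proved that a stably uniform Tate ring is
sheafy. We prove that the same is true for every Huber pair, with no Tate or
analytic hypothesis.

We also show that a complete Huber ring with sheafy analytic locus has a
canonical sheafy quotient with the same analytic locus, and that the ideal of
definition of this quotient is weakly proregular. The main tool is the derived
complete Nakayama theorem.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The {\em adic spectrum} $X = \Spa(A, A^+)$ of a Huber pair was introduced by
Huber in \cite{Hu1} and \cite{Hu2}, as a common setting for formal schemes and
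rigid analytic spaces. It carries a presheaf of topological rings $\OO_X$, and
the pair is called {\em sheafy} if $\OO_X$ is a sheaf. Huber proved sheafiness
under noetherian hypotheses, and he recorded an example of Rost in which it
fails.

The standard criterion outside the noetherian world was found twenty years
later. A Huber ring is {\em uniform} if its subring of power-bounded elements is
bounded. A Huber pair is {\em stably uniform} if $\OO_X(U)$ is uniform for every
rational subset $U$. Buzzard--Verberkmoes \cite{BV} and Mihara \cite{Mi} proved
that a stably uniform pair is sheafy, provided $A$ is a {\em Tate ring}, i.e.\
it has a topologically nilpotent unit. Kedlaya \cite{Ke} extended this to {\em
analytic} rings, those in which the topologically nilpotent elements generate
the unit ideal. These hypotheses exclude the rings of formal geometry. To our
knowledge it has remained open whether they are needed. We prove that they are
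not.

\begin{thm} \label{thm:A}
Let $(A, A^+)$ be any stably uniform Huber pair, with adic spectrum $X$. Then
$(A, A^+)$ is sheafy, and $\HH^i(U, \OO_X) = 0$ for every rational subset
$U \sub X$ and every $i > 0$.
\end{thm}

This statement appears again as Theorem \ref{thm:unif}, where its proof is
given.

Here is the difficulty. In a Tate ring a basis of neighborhoods of zero is
obtained by rescaling one bounded set. Thus an estimate saying that an element
is bounded also shows that other elements are small. In a general Huber ring one
cannot rescale, and uniformity says little about the topology; for instance,
every adic ring is uniform. We pass from boundedness to smallness by means of
{\em weak proregularity} (WPR). This property is not assumed. We show that it is
forced, on a suitable quotient of $A$, by the sheaf axiom on the analytic locus.

To state the other results we need some notation. Let $(A, A^+)$ be a complete
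Huber pair, with ring of definition $A_0$ and ideal of definition
$\a = (a_1, \ldots, a_n) \sub A_0$. The analytic locus $X_{\an}$ is the union of
the rational subsets
\[ X_j := \{ \, |a_1|, \ldots, |a_n| \leq |a_j| \neq 0 \, \} , \]
and the rings $\OO_X(X_j)$ are Tate. Define the closed ideal
\[ N := \opn{Ker} \Bigl( A \to \prod\nolimits_j \OO_X(X_j) \Bigr) . \]
We call the pair {\em analytically sheafy} if every rational subset $U$ for
which $\OO_X(U)$ is a Tate ring is sheafy. This holds if $\OO_X$ is a sheaf on
$X_{\an}$.

A finitely generated ideal $\a$ in a ring $B$ will be called {\em blowup
regular} if the cohomology of the cone of $B \to \RG(\Bl_{\a} B, \OO)$ is killed
by a power of $\a$. Here $\Bl_{\a} B$ is the blowup of $\Spec B$ in $\a$.

\begin{thm} \label{thm:B}
Let $(A, A^+)$ be a complete Huber pair that is analytically sheafy. Then the
image of $\a$ in $A_0 / (A_0 \cap N)$ is a blowup regular ideal, and it is
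weakly proregular. The quotient pair with underlying ring $A / N$ is sheafy.
\end{thm}

Theorem \ref{thm:B} collects Theorem \ref{thm:van}, Proposition \ref{prop:wpr}
and Corollary \ref{cor:quot}. It leads to a criterion that involves neither
uniformity nor the noetherian property.

\begin{thm} \label{thm:C}
For a complete Huber pair $(A, A^+)$, the three conditions below are equivalent.
\begin{itemize}
\item[(i)] The pair is sheafy, and the ideal $N$ is discrete.
\item[(ii)] The pair is analytically sheafy, and the ideal $N$ is discrete.
\item[(iii)] The subsets $X_1, \ldots, X_n$ are sheafy, and the ideal
$\a \sub A_0$ is blowup regular.
\end{itemize}
If they hold, then $\OO_X$ is acyclic on rational subsets, and for all $i$ we
have
\[ \HH^i(\Spec A \setminus V(\a), \OO) \cong \HH^i(X_{\an}, \OO_X) . \]
\end{thm}

This is Theorem \ref{thm:crit} below. The condition on $N$ cannot simply be
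dropped: Example \ref{exa:bad} is a non-sheafy adic ring whose analytic locus is
a closed polydisc.

\begin{cor} \label{cor:D}
Let $(A, A^+)$ be a complete Huber pair.
\begin{enumerate}
\item Assume $a_1, \ldots, a_n$ is a regular sequence in $A_0$. Then the pair is
sheafy if and only if $X_1, \ldots, X_n$ are sheafy.
\item Assume the scheme $\Spec A \setminus V(\a)$ is noetherian. Then the pair
is sheafy if and only if it is analytically sheafy.
\end{enumerate}
\end{cor}

See Corollary \ref{cor:cases} for the proof.

Our method is taken from Yekutieli's paper \cite{Ye}, in which weak
proregularity replaces the noetherian property in the study of completion. Two
of its results are essential here. The derived complete Nakayama theorem is the
source of the vanishing in Section \ref{sec:van}. The invariance of Koszul
complexes under completion at a WPR ideal carries our conclusions over to the
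completed rings $\OO_X(U)$. The new step is Lemma \ref{lem:nak}, a form of
Nakayama's lemma that holds up to bounded torsion and is tested on $n$ slightly
enlarged charts of the analytic locus.

We close the Introduction by comparing with earlier work on non-analytic rings.
Zavyalov \cite{Za} proved that strongly rigid-noetherian pairs are sheafy, using
admissible blowups and results of Fujiwara--Gabber--Kato \cite{FGK}. Our use of
blowups follows his. For his pairs the Tate rational localizations are strongly
noetherian, so his sheafiness theorem is a case of Corollary \ref{cor:D}(2).
Gabber and Ramero \cite{GR} treat perfectoid rings without a Tate hypothesis.

The closest result is due to Liu \cite{Li}. He proved that the Witt vector rings
$\mathrm{A}_{\inf}$ are sheafy, by extending the argument of \cite{Ke} to rings
that are stably uniform {\em as Banach rings}. That condition asks the spectral
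seminorm to define the topology. For non-analytic rings it is strictly stronger
than the hypothesis of Theorem \ref{thm:A}; see Example \ref{exa:nonwpr}. Since
the ideal $(p, [\varpi])$ is generated by a regular sequence, Corollary
\ref{cor:D}(1) reduces the sheafiness of $\mathrm{A}_{\inf}$ of a perfectoid
Tate pair to that of two Tate rings.

Working modulo bounded torsion is a familiar device; see Mathew \cite{Ma}. For
sheafy analytic rings, the agreement of derived and ordinary localization is
known from work of Kedlaya, Clausen--Scholze and Andreychev; see \cite{Ke} and
\cite{An}. Section \ref{sec:blow} gives a direct proof of the version we need.

\section{Background Material on Huber Pairs} \label{sec:huber}

This section fixes notation, lists the results on Huber pairs that we quote, and
reduces sheafiness to a statement about topologies. Rings are commutative.

A {\em Huber ring} $A$ has an open subring $A_0$ whose topology is $\a$-adic,
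for a finitely generated ideal $\a \sub A_0$. A subset $S \sub A$ is {\em
bounded} if for every $m$ there is some $l$ with $\a^l S \sub \a^m$. A {\em
Huber pair} $(A, A^+)$ consists of $A$ and an open integrally closed subring
$A^+$ of power-bounded elements.

Let $T \sub A$ be a finite set generating an open ideal, and let $s \in A$. They
define the rational subset
\[ U = X(T/s) := \{ \, |t| \leq |s| \neq 0 \ \text{for all} \ t \in T \, \}
\sub X = \Spa(A, A^+) . \]
The ring $A[1/s]$ is topologized by the subgroups $\a^k A_0[T/s]$, where
$A_0[T/s] \sub A[1/s]$ is the subring generated by the image of $A_0$ and the
fractions $t/s$. Its completion is $\OO_X(U)$. If $f_1, \ldots, f_r$ generate
the unit ideal of $A$, the subsets $X(\{ f_1, \ldots, f_r \} / f_i)$ form the
{\em standard covering} generated by the $f_i$. It is called {\em binary} if
$r = 2$.

We shall use these facts.
\begin{itemize}
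\item[(H1)] Completing the pair changes neither $X$ nor $\OO_X$. A rational
subset $U$ is the adic spectrum of a pair with underlying ring $\OO_X(U)$,
compatibly with rational subsets and structure presheaves
\cite[Section 1]{Hu2}.
\item[(H2)] An element $u \in A$ with $|u| \leq 1$ on $X$ belongs to $A^+$
\cite[Lemma 3.3]{Hu1}.
\item[(H3)] If $A$ is complete, every open covering of $X$ is refined by a
standard covering \cite[Lemma 2.6]{Hu2}.
\item[(H4)] A stably uniform Tate pair is sheafy \cite[Theorem 7]{BV}.
\item[(H5)] For a sheafy complete Tate pair, the augmented \v{C}ech complex of
$\OO_X$ for a finite rational covering is exact \cite[Theorem 2.4.23]{KL}.
\item[(H6)] A continuous surjection between complete first countable modules
over a Tate ring is open \cite[Lemma 2.4]{Hu2}.
\end{itemize}

\begin{conv} \label{conv}
Unless stated otherwise, $(A, A^+)$ is a complete Huber pair, and $X$, $A_0$,
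$\a = (a_1, \ldots, a_n)$, $X_j$ and $N$ are as in the Introduction, with
$n \geq 1$. We write $N_0 := N \cap A_0$ and
$A_{(j)} := A_0[\a / a_j] \sub A[1/a_j] = A_0[1/a_j]$.
\end{conv}

The kernel of $A[1/a_j] \to \OO_X(X_j)$ is $\bigcap_k a_j^k A_{(j)}$, and
therefore
\begin{equation} \label{eqn:N}
N[1/a_j] \sub \bigcap\nolimits_k a_j^k A_{(j)} .
\end{equation}
Let $L \sub N$ be a closed ideal of $A$. Then $A / L$, with the integral closure
of the image of $A^+$, is a complete Huber pair. By (\ref{eqn:N}), passing to it
changes neither the rings $A_{(j)} / (a_j^k)$, nor the subsets $X_j$ and their
structure presheaves.

The reduction to binary coverings in the next proof is due to Gabber and Ramero;
see \cite[Section 1.6]{Ke}. We write it out because \cite{Ke} assumes that $A$
is analytic.

\begin{prop} \label{prop:binary}
Suppose that for every rational subset $U \sub X$, and every binary covering
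$\{ U_1, U_2 \}$ of it, the map $\OO_X(U) \to \OO_X(U_1) \times \OO_X(U_2)$ is a
topological embedding. Then $(A, A^+)$ is sheafy, and $\HH^i(U, \OO_X) = 0$ for
all rational $U$ and $i > 0$.
\end{prop}

\begin{proof}
Step 1. Let $f_1, f_2 \in B := \OO_X(U)$ generate a binary covering, and let
$B_0$ be a ring of definition of $B$. The sequence
\[ 0 \to B \to B[1/f_1] \times B[1/f_2] \to B[1/(f_1 f_2)] \to 0 \]
is exact, and its first map is strict by assumption. The second map is open,
because it sends $B_0[f_2/f_1] \times B_0[f_1/f_2]$ onto
$B_0[f_2/f_1, f_1/f_2]$. Completion preserves strict exact sequences of first
countable groups \cite[III.2.12, Lemma 2]{Bo}. So this sequence is exact:
\begin{equation} \label{eqn:MV}
0 \to \OO_X(U) \to \OO_X(U_1) \times \OO_X(U_2) \to \OO_X(U_1 \cap U_2) \to 0 .
\end{equation}

\medskip \noindent
Step 2. Call a covering of $U$ {\em iterated} if it is obtained from $\{ U \}$
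by finitely many replacements of a member by a binary covering. We claim that
every open covering of $U$ has an iterated refinement. By (H3) it is enough to
refine the standard covering generated by $f_1, \ldots, f_r$, where
$\sum f_i g_i = 1$.

Split $U$ using $f_r g_r$ and $1 - f_r g_r$. On one piece $f_r$ is a unit, and
on the other $f_1, \ldots, f_{r-1}$ generate the unit ideal. By induction we
reach pieces on each of which some marked $f_i$ is a unit. Now for
$l = 1, \ldots, r$ in turn, split each piece using its marked element $f_i$ and
$f_l$. On the part where $|f_l| \leq |f_i|$ keep the mark. On the other part
$f_l$ is a unit, and we mark it instead. In the end the marked element dominates
all the $f_l$, which proves the claim.

\medskip \noindent
Step 3. By induction $\OO_X(U) \to \prod \OO_X(U_i)$ is a topological embedding
for iterated coverings, and hence for all rational coverings. In particular
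sections are determined locally. Given compatible sections on a rational
covering, restrict them to an iterated refinement and glue them two at a time,
using (\ref{eqn:MV}). Compatibility at each stage, and agreement of the result
with the given sections, can be checked locally. So $\OO_X$ is a sheaf of
topological rings on the basis of rational subsets, and thus on $X$.

Let $i \geq 1$, and assume vanishing on rational subsets in degrees
$1, \ldots, i - 1$. By (\ref{eqn:MV}) and the Mayer--Vietoris sequence,
restriction to a binary covering is injective on $\HH^i$. The same then holds
for iterated coverings. Every class is locally zero, so it is zero.
\end{proof}

\section{Background Material on Derived Completion} \label{sec:der}

Here we recall what is needed from \cite{PSY} and \cite{Ye}, and introduce
isogenies.

Throughout the paper $P := \mathbb{Z}[x_1, \ldots, x_n]$ and
$\x := (x_1, \ldots, x_n) \sub P$. A ring $B$ with an ideal
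$\a = (a_1, \ldots, a_n)$ is a $P$-algebra by $x_j \mapsto a_j$. We write
$B_{(j)} := B[\a / a_j] \sub B[1/a_j]$.

The ideal $\a$ is {\em weakly proregular} if for each $i > 0$ the inverse system
of Koszul cohomologies $\HH^{-i}(\opn{K}(B; a_1^k, \ldots, a_n^k))$, $k \geq 1$,
is pro-zero. This does not depend on the generators \cite[Corollary 6.3]{PSY}.
The Koszul complex over $P$ resolves $P / (x_1^k, \ldots, x_n^k)$, and these
ideals are cofinal with the powers of $\x$. Hence $\a$ is WPR if and only if
\begin{equation} \label{eqn:tor}
\bigl\{ \Tor_i^P(B, P / \x^k) \bigr\}_{k}
\ \ \text{is pro-zero for every} \ i > 0 .
\end{equation}

\begin{lem} \label{lem:AR}
Let $L \sub B$ be an ideal such that the image of $\a$ in $B / L$ is WPR. For
every $l$ there is some $k$ with $L \cap \a^k \sub \a^l L$.
\end{lem}

\begin{proof}
The inverse system $(L \cap \a^k) / \a^k L$ is a quotient of
$\Tor_1^P(B / L, P / \x^k)$.
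\end{proof}

\begin{lem}[{\cite[Lemma 7.3]{Ye}}] \label{lem:kos}
Let $\a \sub B$ be a WPR ideal, and let $\wh{B}$ be the $\a$-adic completion.
For every $k \geq 1$ the map
$\opn{K}(B; a_1^k, \ldots, a_n^k) \to \opn{K}(\wh{B}; a_1^k, \ldots, a_n^k)$
is a quasi-isomorphism.
\end{lem}

Let $\La$ be $\x$-adic completion of $P$-modules, and let $\LLa$ and $\RG_{\x}$
be the derived completion and derived torsion functors on $\mathsf{D}(P)$. As
$P$ is noetherian, $\x$ is WPR, and the following facts hold. See \cite{PSY} and
\cite[Sections 2, 4 and 6]{Ye}.
\begin{itemize}
\item[(D1)] $\RG_{\x}$ is the tensor product with the direct limit of the dual
Koszul complexes, and $\LLa$ is $\opn{RHom}$ from this limit. So they have
cohomological amplitude in $[0, n]$ and $[-n, 0]$ respectively, and they commute
with restriction of scalars from noetherian $P$-algebras.
\item[(D2)] (MGM equivalence.) The canonical maps
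$\RG_{\x}(M) \to \RG_{\x}(\LLa M)$ and $\LLa(\RG_{\x} M) \to \LLa(M)$ are
isomorphisms. Consequently, for every complex $Q$,
\[ \LLa(M \Lot_P Q) \cong \LLa(\LLa M \Lot_P Q) , \qquad
M \Lot_P P / \x^k \cong \LLa M \Lot_P P / \x^k . \]
If $M$ has $\x$-torsion cohomology then $M \cong \RG_{\x}(\LLa M)$.
\item[(D3)] A complex is derived complete if and only if its cohomology modules
are. The derived complete modules form an abelian subcategory containing the
complete modules.
\item[(D4)] (Derived complete Nakayama, \cite[Theorem 0.6]{Ye} with $r = 0$.) A
derived complete module $H$ with $H = \x H$ is zero.
\end{itemize}

\begin{dfn}
Let $\a$ be a finitely generated ideal in a ring $R$. An $R$-module, or a
quasi-coherent sheaf on an $R$-scheme, is {\em negligible} if a power of $\a$
kills it. A complex is negligible if each of its cohomologies is. A morphism of
complexes is an {\em isogeny} if its cone is negligible.
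\end{dfn}

Negligible modules form a Serre subcategory, so isogenies have the
two-out-of-three property. All our complexes are bounded above. The usual
spectral sequences, which have finitely many terms in each degree, show that
negligible complexes are preserved by derived tensor products, derived inverse
images, derived direct images along maps of quasi-compact separated schemes,
and the functors $\LLa$ and $\RG_{\x}$. By (D1) and truncation, if $\HH^i(M)$ is
negligible for all $i \geq 0$, then so is $\HH^i(\LLa M)$.

\section{Blowups up to Isogeny} \label{sec:blow}

In this section we show that, modulo negligible complexes, an admissible blowup
does not change the derived category. Then we express the sheafiness of a Tate
ring in these terms.

\begin{prop} \label{prop:blow}
Let $R$ be a noetherian ring, let $\a \sub R$ be an ideal, and let
$\pi : Z \to \Spec R$ be the blowup in an ideal $J$ containing a power of $\a$.
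Let $M \in \mathsf{D}^-(R)$ and $\FF \in \mathsf{D}^-_{\mathrm{qc}}(Z)$. A
morphism $\phi : M \to \RG(Z, \FF)$ is an isogeny if and only if its adjoint
$\psi : \mathrm{L} \pi^* M \to \FF$ is an isogeny. In particular
$\mathrm{L} \pi^* \RG(Z, \FF) \to \FF$ is an isogeny.
\end{prop}

\begin{proof}
The cone of $R \to \RG(Z, \OO_Z)$ has finitely generated cohomology supported on
$V(\a)$, so it is negligible. By the projection formula the unit
$\eta : M \to \RG(Z, \mathrm{L} \pi^* M)$ is an isogeny. We have
$\phi = \RG(\psi) \circ \eta$. So it suffices to prove that a complex
$\CC \in \mathsf{D}^-_{\mathrm{qc}}(Z)$ is negligible when $\RG(Z, \CC)$ is.

The inclusion $\OO_Z(1) = J \OO_Z \to \OO_Z$ induces isogenies
$\CC(d + 1) \to \CC(d)$. Hence $\RG(Z, \CC(d))$ is negligible for every integer
$d$. Generators of $J$ give a closed embedding
$\iota : Z \to \mathbb{P}^r_R$. Beilinson's Koszul resolution \cite{Be} of the
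diagonal of $\mathbb{P}^r_R$ has terms $\OO(-d) \boxtimes \Omega^d(d)$,
$0 \leq d \leq r$. It shows that $\iota_* \CC$ is built by finitely many shifts
and cones from the complexes $\RG(Z, \CC(-d)) \ot_R \Omega^d(d)$. These are
negligible, and therefore so is $\CC$.
\end{proof}

\begin{cor} \label{cor:blow}
With $R$, $\a$ and $J = (t_1, \ldots, t_m)$ as above, let $B$ be an $R$-algebra.
The map $B \to \RG(\Bl_{JB} B, \OO)$ is an isogeny if and only if
$B \Lot_R R[J / t_i] \to B[J / t_i]$ is an isogeny for every $i$.
\end{cor}

\begin{proof}
Take for $\FF$ the direct image of $\OO$ under the affine map
$\Bl_{JB} B \to Z$.
\end{proof}

\begin{lem} \label{lem:tate}
Let $B$ be a ring, let $\varpi \in B$ be a non-zero-divisor, and let $\wh{B}$ be
the $\varpi$-adic completion. Assume that $\wh{B}[1/\varpi]$ underlies a sheafy
pair. If $J = (t_1, \ldots, t_m) \sub B$ contains a power of $\varpi$, then
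$B \to \RG(\Bl_J B, \OO)$ is an isogeny relative to the ideal $(\varpi)$.
\end{lem}

\begin{proof}
Let $C$ be the augmented alternating \v{C}ech complex
$B \to \prod_i B[J / t_i] \to \cdots$ of the blowup. Its terms have no
$\varpi$-torsion. The complex $C[1/\varpi]$ is exact, since it comes from a
Zariski covering of $\Spec B[1/\varpi]$. Let $\wh{C}$ be the termwise completion
of $C$. Then $\wh{C}[1/\varpi]$ is the augmented \v{C}ech complex of the
standard covering generated by the $t_i$, so it is exact by (H5). By (H6), a
power of $\varpi$ kills $\HH^i(\wh{C})$. Finally
\[ \HH^i(C) \cong \HH^{i-1} \bigl( C[1/\varpi] / C \bigr) \cong
\HH^{i-1} \bigl( \wh{C}[1/\varpi] / \wh{C} \bigr) \cong \HH^i(\wh{C}) .
\qedhere \]
\end{proof}

\section{Blowup Regular Ideals} \label{sec:reg}

We now prove that blowup regularity implies weak proregularity, and that it
survives completion and rational localization.

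\begin{dfn}
An ideal $\a = (a_1, \ldots, a_n)$ in a ring $B$ is {\em blowup regular} if the
map $B \to \RG(\Bl_{\a} B, \OO)$ is an isogeny.
\end{dfn}

By Corollary \ref{cor:blow}, this is the same as asking the maps
$B \Lot_P P_{(j)} \to B_{(j)}$ to be isogenies.

For $k \geq 0$ let $F^k := \HH^0(\Bl_{\a} B, \a^k \OO)$. Its elements are the
tuples $(b_j) \in \prod_j a_j^k B_{(j)}$ that agree in the rings
$B[1/(a_j a_l)]$. Let $\rho : B \to F^0$ be the canonical map. Its kernel is the
$\a$-torsion of $B$.

\begin{prop} \label{prop:wpr}
Let $\a \sub B$ be a blowup regular ideal. Then:
\begin{enumerate}
\item The ideal $\a$ is weakly proregular.
\item There is a number $c$ such that $\rho$ is injective on $\a^c$, and
$F^{k + c} \sub \rho(\a^k)$ for all $k \geq 0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi : Z \to \Spec P$ be the blowup in $\x$, and let $B_Z$ be the direct
image on $Z$ of the structure sheaf of $\Bl_{\a} B$. Form the triangle
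$\CC \to \mathrm{L} \pi^* B \to B_Z$. The complex $\CC$ is negligible, and it is
bounded because $P$ has finite global dimension. Choose $e$ such that $\x^e$
kills all its cohomology sheaves. Then $\CC(k + e) \to \CC(k)$ is zero on
cohomology sheaves. Since $Z$ is covered by $n$ affine open sets, the
hypercohomology spectral sequence shows that
$\HH^i(Z, \CC(k + c)) \to \HH^i(Z, \CC(k))$ is zero for $c := ne$.

The scheme $Z$ is the total space of $\OO(-1)$ over
$\mathbb{P}^{n-1}_{\mathbb{Z}}$, so $\RG(Z, \OO_Z(k)) = \x^k$ for $k \geq 0$.
Twisting the triangle and using the projection formula we get maps
\[ \phi^i_k : \HH^i(B \Lot_P \x^k) \to \HH^i(Z, B_Z(k)) . \]
By the first paragraph, the transition from $k + c$ to $k$ is zero on their
kernels and on their cokernels.

For $i < 0$ the target of $\phi^i_k$ vanishes, and its source is
$\Tor^P_{1 - i}(B, P / \x^k)$. The target of $\phi^0_k$ is the submodule
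$F^k \sub F^0$. So the module
$\Tor_1^P(B, P / \x^k) = \opn{Ker}(B \ot_P \x^k \to B)$ lies in the kernel of
$\phi^0_k$. This verifies (\ref{eqn:tor}). The two assertions in (2) say that
the maps $\opn{Ker}(\phi^0_c) \to \opn{Ker}(\phi^0_0)$ and
$\opn{Coker}(\phi^0_{k + c}) \to \opn{Coker}(\phi^0_k)$ are zero.
\end{proof}

\begin{prop} \label{prop:compl}
If $\a \sub B$ is blowup regular, then so is $\a \wh{B} \sub \wh{B}$.
\end{prop}

\begin{proof}
Since $\x P_{(j)} = x_j P_{(j)}$, the complex $\RG_{\x}(B) \Lot_P P_{(j)}$ is the
fiber of the map $B \Lot_P P_{(j)} \to B[1/a_j]$. On $\HH^0$ this map has image
$B_{(j)}$. So $\a$ is blowup regular if and only if
$\HH^i(\RG_{\x}(B) \Lot_P P_{(j)})$ is negligible for all $j$ and all
$i \leq 0$. The same criterion applies to $\wh{B}$.

By Proposition \ref{prop:wpr} the ideal $\a$ is WPR. Lemma \ref{lem:kos}, the
self-duality of Koszul complexes and (D1) now give
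$\RG_{\x}(B) \cong \RG_{\x}(\wh{B})$.
\end{proof}

\begin{prop} \label{prop:loc}
In the setting of Convention \ref{conv}, assume that $X_1, \ldots, X_n$ are
sheafy and that $\a \sub A_0$ is blowup regular. Let $X(T/s)$ be a rational
subset, and put $B := A_0[T/s]$. Then $\a B \sub B$ is blowup regular.
\end{prop}

\begin{proof}
The $a_j$ are topologically nilpotent and $T$ generates an open ideal. So we can
choose a number $e$, and a finitely generated subring $R \sub A_0$ containing
$a_1, \ldots, a_n$, such that for all $j$
\[ a_j^e \, (T \cup \{ s \}) \sub R \quad \text{and} \quad
a_j^e \in \sum\nolimits_{t \in T} t R . \]
Let $S \sub B$ be the subring generated by the image of $R$ and the fractions
$t/s$. It is noetherian, and $A_0 \ot_R S \to B$ is surjective.

Fix $j$. Let $J \sub R_{(j)}$ be the ideal generated by
$a_j^e \, (T \cup \{ s \})$, and let $u := a_j^e s$. The ideal $J$ contains
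$a_j^{2e}$. As subrings of $A[1/(a_j s)]$ we have
\[ S_{(j)} = R_{(j)}[J / u] \quad \text{and} \quad B_{(j)} = A_{(j)}[J / u] . \]
Since $X_j$ is sheafy, Lemma \ref{lem:tate} and Corollary \ref{cor:blow} show
that $A_{(j)} \Lot_{R_{(j)}} S_{(j)} \to B_{(j)}$ is an isogeny. Since $\a$ is
blowup regular, Corollary \ref{cor:blow} shows that
$A_0 \Lot_R R_{(j)} \to A_{(j)}$ is an isogeny. Hence so is
\[ (A_0 \Lot_R S) \Lot_S S_{(j)} \to B_{(j)} . \]

Now apply Proposition \ref{prop:blow} to the blowup of $\Spec S$ in
$(a_1, \ldots, a_n)$. It says that the composition
\[ A_0 \Lot_R S \to B \to \RG(\Bl_{\a B} B, \OO) \]
is an isogeny. Its source lies in degrees $\leq 0$, its target lies in degrees
$\geq 0$, and the first arrow is surjective on $\HH^0$. It follows that the
second arrow is an isogeny.
\end{proof}

\section{A Vanishing Theorem on the Analytic Locus} \label{sec:van}

This section is devoted to the next theorem. Convention \ref{conv} applies. Let
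$C$ be the alternating \v{C}ech complex $\prod_j A_{(j)} \to \cdots$, which
computes $\RG(\Bl_{\a} A_0, \OO)$, and let $\wh{C} := \La(C)$.

\begin{thm} \label{thm:van}
Assume that $(A, A^+)$ is analytically sheafy.
\begin{enumerate}
\item The cokernel of $A_0 \to \HH^0(\wh{C})$, and the modules $\HH^i(\wh{C})$
for $i > 0$, are killed by a power of $\a$.
\item The image of $\a$ in $\bar{A}_0 := A_0 / N_0$ is blowup regular.
\end{enumerate}
\end{thm}

Two lemmas precede the proof. For $1 \leq j \leq n$ define
\[ J_j := \x^2 + (x_j) \sub P \quad \text{and} \quad Q_j := P[J_j / x_j] . \]
The ring $Q_j$ corresponds to the rational subset
\[ V_j := \{ \, |a_i a_l| \leq |a_j| \neq 0 \ \text{for all} \ i, l \, \} , \]
which contains $X_j$. The ring $\OO_X(V_j)$ is still Tate, because $a_j$ is a
unit in it.

\begin{lem} \label{lem:nak}
Let $H$ be a derived complete $P$-module. Suppose there is a number $c$ such
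that $\x^c$ kills $H \ot_P Q_j / \x^k Q_j$ for all $j$ and $k$. Then $H$ is
negligible.
\end{lem}

\begin{proof}
The ring $Q_j$ has a $\mathbb{Z}$-basis consisting of the monomials $x^{\alpha}$
with $\alpha_i \geq 0$ for $i \neq j$, and
$2 \alpha_j + \sum_{i \neq j} \alpha_i \geq 0$. Put $m := c + 1$, and define
$\lambda : Q_j \to P / \x^{2m}$ by
\[ \lambda(x^{\alpha}) :=
\begin{cases}
x_j^m x^{\alpha} & \text{if} \ \alpha_j \geq -m , \\
0 & \text{if} \ \alpha_j < -m .
\end{cases} \]
This map is $P$-linear. The only case to check is multiplication by $x_j$ when
$\alpha_j = -m - 1$. There $x_j^{m + 1} x^{\alpha}$ has degree at least
$2m + 2$, so it is zero in $P / \x^{2m}$, as required.

The map $\opn{id}_H \ot \lambda$ factors through $H \ot_P Q_j / \x^{2m} Q_j$,
and it sends $h \ot 1$ to the class of $x_j^m h$ in $H / \x^{2m} H$. Therefore
\[ x_j^m \, \x^c H \sub \x^{2m} H \quad \text{for all} \ j . \]
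A monomial of degree $nm$ in $P$ is divisible by some $x_j^m$. So for
$d := nm + c$ we obtain
\[ \x^d H \sub \x^{(n - 1) m + 2m} H = \x^{d + 1} H . \]
The module $\x^d H$ is the image of a map $H^{\oplus r} \to H$, so it is derived
complete by (D3). By (D4) it is zero.
\end{proof}

\begin{lem} \label{lem:test}
Assume that $(A, A^+)$ is analytically sheafy, and let $K$ be the cone of
$A_0 \to C$. Then $\HH^i(K \Lot_P Q_j)$ is negligible for all $j$ and all
$i \geq 0$.
\end{lem}

\begin{proof}
Write $J := J_j A_0$, $Q := Q_j$ and $B := A_0[J / a_j]$. Let $W$ be the blowup
of $\Spec A_0$ in $\a J$. It is the blowup of $\Bl_{\a} A_0$ in the ideal
generated by $J$, and also the blowup of $\Bl_J A_0$ in the ideal generated by
$\a$.

Each $X_l$ is sheafy, and $J A_{(l)}$ contains $a_l^2$. Applying Lemma
\ref{lem:tate} on every chart $\Spec A_{(l)}$, we see that
$C \to \RG(W, \OO)$ is an isogeny.

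Next, $\a^2 B \sub a_j B \sub \a B$, and $\wh{B}[1/a_j] = \OO_X(V_j)$. As $V_j$
is sheafy, Lemma \ref{lem:tate} shows that $B \to \RG(\Bl_{\a B} B, \OO)$ is an
isogeny.

Let $\FF$ be the derived direct image of $\OO_W$ on $Z := \Bl_{J_j} P$. Then
$\RG(Z, \FF) = \RG(W, \OO)$. The part of $W$ above the chart
$\Spec Q \sub Z$ is $\Bl_{\a B} B$. By the last assertion of Proposition
\ref{prop:blow}, restricted to this chart, the map
$\RG(W, \OO) \Lot_P Q \to \RG(\Bl_{\a B} B, \OO)$ is an isogeny.

Thus the bottom and right arrows in this commutative diagram are isogenies:
\[ \begin{tikzcd} [column sep = 8ex, row sep = 5ex]
A_0 \Lot_P Q \ar[r] \ar[d] & B \ar[d] \\
C \Lot_P Q \ar[r] & \RG(\Bl_{\a B} B, \OO)
\end{tikzcd} \]
So $\HH^i(C \Lot_P Q)$ is negligible for $i > 0$. The top arrow is surjective on
$\HH^0$, so the left arrow has negligible cokernel on $\HH^0$. Since
$A_0 \Lot_P Q$ lies in degrees $\leq 0$, the lemma follows.
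\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thm:van}}]
(1) Each term of $C$ is a finite product of modules over the rings $P_{(j)}$, on
which the corresponding element $x_j$ is a non-zero-divisor. For such a module
$M$, (D1) gives $\LLa(M) \cong \opn{Rlim}_k M / x_j^k M = \La(M)$. The ring
$A_0$ is complete. Hence the derived complete complex $\wh{K} := \LLa(K)$ is the
cone of $A_0 \to \wh{C}$. We must show that $\HH^i(\wh{K})$ is negligible for
$i \geq 0$.

The complex $\wh{K}$ is bounded, so we may use descending induction on $i$.
Suppose its cohomology is negligible in degrees $> i$. Let
$H := \HH^i(\wh{K})$, which is a derived complete module, and let
$K' := \tau^{\leq i} \wh{K}$. The map $K' \to \wh{K}$ is an isogeny. By (D2) it
induces an isogeny
\[ E_j := \LLa(K' \Lot_P Q_j) \to \LLa(\wh{K} \Lot_P Q_j) \cong
\LLa(K \Lot_P Q_j) . \]
By Lemma \ref{lem:test} there is a number $c$ such that $\x^c$ kills
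$\HH^i(E_j)$ for all $j$. The complex $E_j$ lies in degrees $\leq i$. Using (D2)
again, for every $k$ we get
\[ \HH^i(E_j) \ot_P P / \x^k \cong \HH^i(E_j \Lot_P P / \x^k) \cong
H \ot_P Q_j / \x^k Q_j . \]
So Lemma \ref{lem:nak} applies, and $H$ is negligible.

\medskip \noindent
(2) Let $\bar{C}$ be the \v{C}ech complex of the blowup of $\bar{A}_0$, and let
$\bar{K}$ be the cone of $\bar{A}_0 \to \bar{C}$. By (\ref{eqn:N}) we have
$\La(\bar{C}) = \wh{C}$. The ring $\bar{A}_0$ is complete. So, as above,
$\LLa(\bar{K})$ is the cone of $\bar{A}_0 \to \wh{C}$. The map
$\bar{A}_0 \to \HH^0(\wh{C})$ is injective, by the definition of $N$. Together
with (1), this shows that $\LLa(\bar{K})$ is negligible.

The blowup is an isomorphism outside $V(\a)$, so $\bar{K}$ has torsion
cohomology. By (D2), $\bar{K} \cong \RG_{\x}(\LLa \bar{K})$ is negligible.
\end{proof}

As a by-product we get a non-noetherian analogue of the theorem of Rees
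\cite{Re} on integral closures of powers of an ideal.

\begin{cor}
Assume that $(A, A^+)$ is analytically sheafy, and that the rings $\OO_X(X_j)$
are uniform. There is a number $c$ such that, for all $k$, the integral closure
of the ideal $\a^{k + c} \sub A_0$ is contained in $\a^k + N_0$.
\end{cor}

\begin{proof}
If $u$ is integral over $\a^l$, then $u / a_j^l$ is power-bounded in
$\OO_X(X_j)$. So the image of $u$ lies in $a_j^{l - e} A_{(j)}$, with $e$
independent of $u$, $l$ and $j$. Now apply Proposition \ref{prop:wpr}(2) to
$\bar{A}_0$.
\end{proof}

\section{Recognizing Sheafy Pairs} \label{sec:main}

Here we prove the remaining theorems of the Introduction, and give two examples.
Convention \ref{conv} is retained. Weak proregularity enters through the next
lemma.

\begin{lem} \label{lem:emb}
Assume that $X_1, \ldots, X_n$ are sheafy. Let $L \sub N$ be a closed bounded
ideal of $A$, such that the image of $\a$ in $A_0 / (A_0 \cap L)$ is blowup
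regular. Then for every standard covering $\{ U_i \}$ of $X$, the map
$A \to \prod_i \OO_X(U_i)$ is a topological embedding.
\end{lem}

\begin{proof}
We denote images in $A / L$ by bars. Let $f_1, \ldots, f_r$ generate the
covering, and choose $g_i \in A$ with $\sum f_i g_i = 1$. Let $B \sub A$ be the
subring generated by $A_0$, the $f_i$ and the $g_i$. Apply Proposition
\ref{prop:loc} to the pair $A / L$, with $T = \{ 1, \bar{f}_i, \bar{g}_i \}$ and
$s = 1$. It says that $\a \bar{B} \sub \bar{B}$ is blowup regular. Let $c$ be a
number that works in Proposition \ref{prop:wpr}(2) for both $\bar{A}_0$ and
$\bar{B}$.

Fix $m$. Since $L$ is bounded, there is some $l$ with $\a^l L \sub \a^m$. The
ideal $\a \bar{B}$ is WPR, so by Lemma \ref{lem:AR} there is some
$k \geq \max(m, c)$ with
\begin{equation} \label{eqn:small}
L \cap \a^k B \sub \a^l L \sub \a^m .
\end{equation}
We will show that an element $u \in A$ lies in $\a^m$ as soon as its images in
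the rings $\OO_X(U_i)$ are close enough to zero. As $A$ is separated, this
proves the lemma.

\medskip \noindent
Step 1. The maps $\OO_X(X_j) \to \prod_i \OO_X(X_j \cap U_i)$ are topological
embeddings, because the $X_j$ are sheafy. So we may assume that the image of $u$
in $A[1/a_j]$ lies in $a_j^{k + c} A_{(j)}$ for every $j$. Then $\bar{u}$
defines an element of the module $F^{k + c}$ attached to $\bar{A}_0$. By
Proposition \ref{prop:wpr}(2) there is an element $v \in \a^k$ such that
$\bar{u} - \bar{v}$ is $\a$-torsion.

\medskip \noindent
Step 2. We may also assume that the image of $u$ in $A[1/f_i]$ lies in
$\a^k A_0[f_1 / f_i, \ldots, f_r / f_i]$ for every $i$. Then
$f_i^e u \in \a^k B$ for large $e$. The elements $f_i^e$ generate the unit ideal
of $B$, so $u \in \a^k B$.

Thus $\bar{u} - \bar{v}$ is a torsion element of $\a^k \bar{B}$. Since
$k \geq c$, it is zero. This means that $u - v \in L \cap \a^k B$. By
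(\ref{eqn:small}) we conclude that $u \in \a^m$.
\end{proof}

\begin{thm} \label{thm:unif}
Let $(A, A^+)$ be any stably uniform Huber pair, with adic spectrum $X$. Then
$(A, A^+)$ is sheafy, and $\HH^i(U, \OO_X) = 0$ for every rational subset
$U \sub X$ and every $i > 0$.
\end{thm}

\begin{proof}
By (H1) we may assume that the pair is complete. Stable uniformity passes to
rational subsets. So by Proposition \ref{prop:binary} it is enough to verify the
hypotheses of Lemma \ref{lem:emb} for $X$ itself. We take $L := N$.

The pair is analytically sheafy by (H4). Hence the $X_j$ are sheafy, and by
Theorem \ref{thm:van} the image of $\a$ in $A_0 / N_0$ is blowup regular.
Elements of $N$ vanish at the points of $X_{\an}$, and elements of $\a$ vanish
at all other points. So $\a N \sub A^+$ by (H2). Uniformity makes $A^+$ bounded,
and therefore $N$ is bounded.
\end{proof}

\begin{thm} \label{thm:crit}
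For a complete Huber pair $(A, A^+)$, the three conditions below are equivalent.
\begin{itemize}
\item[(i)] The pair is sheafy, and the ideal $N$ is discrete.
\item[(ii)] The pair is analytically sheafy, and the ideal $N$ is discrete.
\item[(iii)] The subsets $X_1, \ldots, X_n$ are sheafy, and the ideal
$\a \sub A_0$ is blowup regular.
\end{itemize}
If they hold, then $\OO_X$ is acyclic on rational subsets, and for all $i$ we
have
\[ \HH^i(\Spec A \setminus V(\a), \OO) \cong \HH^i(X_{\an}, \OO_X) . \]
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Rational subsets of a sheafy pair are sheafy.

\medskip \noindent
(ii) $\Rightarrow$ (iii): For large $k$ we have
$\a^k N_0 \sub N \cap \a^k = 0$. So $A_0 \to A_0 / N_0$ is an isogeny, and the
two rings have the same blowup. Now use Theorem \ref{thm:van}(2).

\medskip \noindent
(iii) $\Rightarrow$ (i): Let $U = X(T/s)$ be a rational subset. The completion
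of $A_0[T/s]$ is a ring of definition of $\OO_X(U)$. By Propositions
\ref{prop:loc} and \ref{prop:compl}, $\a$ generates a blowup regular ideal in
it. The subsets $U \cap X_j$ are sheafy. So Lemma \ref{lem:emb} applies to
$\OO_X(U)$, with $L := 0$. Proposition \ref{prop:binary} gives sheafiness and
acyclicity.

Let $c$ be as in Proposition \ref{prop:wpr}(2) for $A_0$, and take
$u \in N \cap \a^c$. By (\ref{eqn:N}), $\rho(u) \in F^{k + c} \sub \rho(\a^k)$
for all $k \geq c$. Since $\rho$ is injective on $\a^c$, we get
$u \in \bigcap_k \a^k = 0$. Thus $N$ is discrete.

\medskip
It remains to compare cohomologies. Let $C$ and $\wh{C}$ be as in Section
\ref{sec:van}. The cone of $A_0 \to C$ is negligible, hence derived complete. So
$C$ is derived complete, and $C \to \wh{C}$ is a quasi-isomorphism. Let $D$ and
$D'$ be the \v{C}ech complexes of the coverings $\{ \Spec A[1/a_j] \}$ and
$\{ X_j \}$; they compute the two sides. We have $D / C \cong D' / \wh{C}$, and
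so $D \to D'$ is a quasi-isomorphism.
\end{proof}

\begin{cor} \label{cor:quot}
If $(A, A^+)$ is analytically sheafy, then the quotient pair $A / N$ is sheafy.
\end{cor}

\begin{proof}
It has the same subsets $X_j$. By Theorem \ref{thm:van}(2) it satisfies
condition (iii) of Theorem \ref{thm:crit}.
\end{proof}

\begin{cor} \label{cor:cases}
Let $(A, A^+)$ be a complete Huber pair.
\begin{enumerate}
\item Assume $a_1, \ldots, a_n$ is a regular sequence in $A_0$. Then the pair is
sheafy if and only if $X_1, \ldots, X_n$ are sheafy.
\item Assume the scheme $\Spec A \setminus V(\a)$ is noetherian. Then the pair
is sheafy if and only if it is analytically sheafy.
\end{enumerate}
\end{cor}

\begin{proof}
In both cases necessity is clear. For sufficiency, by Theorem \ref{thm:crit}, we
only have to show that $\a$ is blowup regular.

\medskip \noindent
(1) We have $\Tor^P_i(A_0, P / \x) = 0$ for $i > 0$, and by d\'evissage the same
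holds for $P / \x^k$. So $A_0 \Lot_P \x^k = \a^k$. Taking the direct limit under
multiplication by $x_j$ gives $A_0 \Lot_P P_{(j)} = A_{(j)}$.

\medskip \noindent
(2) We use Gabber's theorem \cite[Section 5]{FGK}: if $A_0$ is $\a$-adically
complete and noetherian outside $V(\a)$, then the $\a$-torsion of every finitely
generated $A_0$-module is negligible. Choose a finitely generated ideal
$N' \sub N_0$ that agrees with $N_0$ outside $V(\a)$. Then $N_0 / N'$ is
negligible.

By Theorem \ref{thm:van}(2), the map from $(A_0 / N_0) \ot_P P_{(j)}$ to
$A_{(j)} / N[1/a_j]$ has negligible kernel. Hence
$a_j^e N[1/a_j] \sub N' A_{(j)}$ for some $e$, which means that
$N' A_{(j)} = N[1/a_j]$. So $a_j$ acts surjectively on the finitely generated
ideal $N' A_{(j)}$. By the ordinary Nakayama lemma, the closed support of the
sheaf $N' \OO$ on $\Bl_{\a} A_0$ misses the exceptional divisor. Its image in
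$\Spec A_0$ is closed and misses $V(\a)$. It is therefore empty, as $\a$ lies in
the Jacobson radical.

Thus $N_0$ is torsion, and hence negligible. We finish as in the proof of the
implication (ii) $\Rightarrow$ (iii) above.
\end{proof}

In the two examples, $\mathbb{K}$ is a field, and the ring of integral elements
is the whole ring.

\begin{exa} \label{exa:bad}
This is a uniform and analytically sheafy pair that is not sheafy. Let
$S := \mathbb{K}[y, w]$. For $m \geq 1$ let $M_m$ be the ideal
$(y^{2m + 2}, w^{2m + 2})$ of $S[x] / (x^{m + 1})$. Form the square zero
extension $B := S[x] \oplus \bigoplus_m M_m$, with the $x$-adic topology, and
let $A$ be its completion. By (H1) we may compute with $B$. The ring of the
analytic locus is $\mathbb{K}((x)) \langle y, w \rangle$, so the pair is
analytically sheafy.

Let $U := X(\{ x, y \} / y)$, and let $\{ U_1, U_2 \}$ be its binary covering
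generated by $y$ and $w$. In $M_m[1/y]$ consider the element
$\xi_m := x^m y^{m + 1} w^{m + 1}$. We have
\[ \xi_m = x^m (w / y)^{m + 1} \cdot y^{2m + 2} =
x^m (y / w)^{m + 1} \cdot w^{2m + 2} . \]
So $\sum_m \xi_m$ converges in $\OO_X(U_1)$ and in $\OO_X(U_2)$, and the two
sums agree on $U_1 \cap U_2$.

The projection from $B[1/y]$ to the discrete module $M_m[1/y]$ extends
continuously to $\OO_X(U)$ and to $\OO_X(U_1)$. For an element of $\OO_X(U)$,
all but finitely many projections lie in $M_m[x/y]$. The coefficient of $x^m$ in
an element of $M_m[x/y]$ lies in $y^{-m} (y^{2m + 2}, w^{2m + 2}) S$. Hence
$\xi_m \notin M_m[x/y]$ for every $m$, and the two sections do not glue.
\end{exa}

\begin{exa} \label{exa:nonwpr}
Let $A$ be the $x$-adic completion of the square zero extension
$\mathbb{K}[x] \oplus \bigoplus_m \mathbb{K}[x] / (x^m)$. The space $X$ has two
points, and the rings of its nonempty rational subsets are $A$ and
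$\mathbb{K}((x))$. So the pair is stably uniform. It is not uniform as a Banach
ring, because it is not reduced. The $x$-torsion of $A$ is unbounded, so the
ideal $(x)$ is not WPR. Thus Theorem \ref{thm:unif} is not a special case of
Theorem \ref{thm:crit}, and it is necessary to divide by $N$ in Theorem
\ref{thm:B}.
\end{exa}

\end{document}
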